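\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ep}{\epsilon}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\thesectiondis}{\arabic{section}}

\begin{document}
\title{\Large Substring Density Estimation by a First-Bit Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-mer density map of a binary string of length $n$ records roughly
where each length-$k$ substring occurs. Mazooji and Shomorony proved that, for
deletion probability $p<1/2$ and $k=c\log n$, this map can be estimated to
within $\ep$ from $\ep^{-2}\cdot\mathrm{poly}(n)$ traces. We give a short proof
of their theorem. A two-term recursion defines a function of one trace that
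tests, in expectation, whether the source begins with a given string. A one-line
induction computes its mean, a second one bounds it, and Hoeffding's inequality
finishes the argument. The resulting number of traces is smaller than in the
original statement by a factor of at least $n^3$.
\end{abstract}

\section{Introduction}

A \emph{trace} of a string $s\in\{0,1\}^n$ is what remains after each bit of $s$
has been deleted independently with a known probability $p$. Trace
reconstruction~\cite{BKKM} asks how many independent traces it takes to learn $s$.
The upper bound $\exp(\tilde O(n^{1/5}))$ of Chase~\cite{Chase} was recently
lowered to a quasipolynomial by Burudgunte, Valiant and Wang~\cite{BVW}, and a
recent preprint~\cite{OAI} gives a superpolynomial lower bound.

Polynomially many traces do reveal a good deal about the short substrings, or
\emph{$k$-mers}, of $s$. Let $N_{s,x}$ be the number of occurrences of
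$x\in\{0,1\}^k$ as a substring of $s$. These counts form the \emph{$k$-subword
deck}, which can be recovered from $\mathrm{poly}(n)$ traces when
$k=O(\log n)$~\cite{CDLSS}. Mazooji and Shomorony~\cite{MS} refined the deck so
that it also carries approximate locations. With $q=1-p$, they set
\begin{equation}\label{eq:K}
K_{s,x}[i]=\sum_{j=1}^{n-k+1}h(i,j)\,\ind{s[j:j+k-1]=x},
\qquad h(i,j)=\binom{j-1}{i-1}q^{i-1}p^{j-i}.
\end{equation}
Here $h(i,j)$ is the probability that exactly $i-1$ of the first $j-1$ bits
survive, and is zero for $i>j$. The \emph{$k$-mer density map} $K_s$ is the vector
of the numbers $K_{s,x}[i]$ for $x\in\{0,1\}^k$ and $1\le i\le n-k+1$. The main
theorem of~\cite{MS} estimates $K_s$ with entrywise error less than $\ep$ from
$\ep^{-2}\cdot\mathrm{poly}(n)$ traces, when $p<1/2$ and $k=c\log n$.

We prove this theorem by following one bit at a time. Suppose we want a
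statistic of the trace whose mean tells us whether the source begins with $x$.
If the first bit of the source is deleted, the statistic is evaluated on a trace
of the rest of the source, and this contributes an unwanted term of weight $p$.
We define the statistic so that it subtracts exactly this term when the first bit
survives. That single cancellation replaces the inversion arguments of the earlier
proofs.

\subsection{Related work}

The proof in~\cite{MS} expresses $K_{s,x}[i]$ through the densities of all
supersequences of $x$. It solves the resulting triangular system with an
inversion identity for binomial coefficients of words~\cite{Lothaire}. It then
applies McDiarmid's inequality to the individual deletions, bounding their
influence by an entropy maximization. A corresponding inversion formula for the
deck had been found by Chen, De, Lee, Servedio and Sinha~\cite{CDLSS} through a
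Taylor expansion. Cheng, Grigorescu, Li, Sudan and Zhu~\cite{CGLSZ} related the
density map to the generating polynomials of~\cite{Chase}.

The closest work, and the simplest earlier approach we know, is the
quasi-probability method of Rubinstein~\cite{Rub}. For $p<1/2$, he tests a prefix
by deleting a geometrically distributed number of further bits at each of $k$
positions, attaching a sign to these deletions, and rescaling by $(1-2p)^{-k}$.
He truncates this test, applies it to suffixes of the trace, and uses generating
functions to estimate a Fourier version of the density map. His method also
handles insertions, bit flips and $p\ge1/2$, which we do not treat. The use of a
bounded prefix test on suffixes of the trace, and the factor $(1-2p)^{-k}$, are
thus already in~\cite{Rub}. A bound like our Theorem~\ref{thm:main} could also be
extracted from his construction, although it is not the form of his main
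estimation theorem.

What we contribute is the recursion~\eqref{eq:W} and the proof it allows. Even
when specialized to $p<1/2$, the route of~\cite{Rub} needs auxiliary random
variables and an argument that the signed deletions undo those of the channel. Our
proof has no auxiliary randomness, no infinite series and no sum over gaps or
supersequences, and it never writes down an inverse of the channel. The estimator
itself is not new. The appendix shows that it equals the one in~\cite{MS}, and that
our prefix test is the average of the untruncated test in~\cite{Rub}. The
recursion can be viewed as a signed, weighted form of the classical Pascal rule
for counting subsequences~\cite[Section 6.3]{Lothaire}.

\subsection{Notation}

Strings are indexed from $1$, the length of $y$ is $|y|$, and $\varnothing$ is the
empty string. Juxtaposition denotes concatenation, and $a,b$ denote single bits.
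We write $y[i:j]$ for the substring from position $i$ to position $j$, and
$y[i:]$ for the suffix starting at $i$, which is empty if $i>|y|$. The relation
$x\preceq u$ means that $x$ is a prefix of $u$. A random trace of $u$ is denoted by
$\tilde U$, and one of $s$ by $\tilde S$. Throughout,
\[
0\le p<\tfrac12,\qquad q=1-p,\qquad \lambda=\frac1{1-2p}.
\]
The symbol $\log$ may be read in base $2$ or base $e$, with the binary entropy $H$
in the same base. (Measuring $H$ in bits while using natural logarithms would only
enlarge the bounds quoted from~\cite{MS}.)

\section{Main Results}

Let $1\le k\le n$, $\ep>0$ and $0<\delta<1$. Our main statement allows any $k$.

\begin{theorem}\label{thm:main}
There is an estimator $\hat K_s$, computed from $T$ independent traces, with the
following guarantees for every $s\in\{0,1\}^n$.
\begin{enumerate}
\item If $T\ge 2\lambda^{2k}\ep^{-2}\ln(2/\delta)$, then for each fixed $x$ and $i$,
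$|\hat K_{s,x}[i]-K_{s,x}[i]|<\ep$ with probability at least $1-\delta$.
\item If $T\ge 2\lambda^{2k}\ep^{-2}\ln(2^{k+1}n/\delta)$, then
$\|\hat K_s-K_s\|_\infty<\ep$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

To state the theorem of Mazooji and Shomorony, let $c>0$ and $0<p<1/2$, put
$r=p/q$, and define
\[
f_c(n)=\frac{\bigl(1+2n^{\alpha_c(p)}\bigr)^2}{2n^{2c\log q-1}},
\qquad
\alpha_c(p)=1-c\log r+\frac{cH(1-r)+c\log r}{1-r}.
\]

\begin{cor}[{\cite[Theorem 1]{MS}}]\label{cor:MS}
Let $k=c\log n$. With probability at least $1-\delta$, a given entry of $K_s$ can
be estimated with error less than $\ep$ from $\log(2/\delta)\,\ep^{-2}f_c(n)$
traces, and all entries can be so estimated from
$\log(2n^{1+c\log2}/\delta)\,\ep^{-2}f_c(n)$ traces. The same holds with $f_c(n)$
replaced by $f_c(n)/n^3$.
\end{cor}

Both results are proved in full in Section~\ref{sec:proof}. As in~\cite{MS}, it
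follows that $s$ can be identified within any family of strings whose density maps
are pairwise at least $2\ep$ apart in $\ell_\infty$: choose the member whose map
is nearest to $\hat K_s$.

\medskip
\noindent\textbf{The $k$-subword deck:}
The same recursion gives the deck bound of \cite[Theorem 2]{MS}. This is proved in
Section~\ref{sec:deck} and is not needed for the results above.

\begin{theorem}\label{thm:deck}
The $k$-subword deck of any $s\in\{0,1\}^n$ can be recovered exactly, with
probability at least $1-\delta$, from
$T\ge162\,nk^2\lambda^{2k+2}\ln(2^{k+1}/\delta)$ traces.
\end{theorem}

\section{A Recursive Estimator for the $k$-mer Density Map}\label{sec:proof}

Define $W(x,y)$ for all binary strings $x,y$ by recursion on $|y|$. Set
$W(\varnothing,y)=1$ for every $y$, set $W(x,\varnothing)=0$ for
$x\ne\varnothing$, and let
\begin{equation}\label{eq:W}
q\,W(ax,by)=\ind{a=b}\,W(x,y)-p\,W(ax,y).
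\end{equation}

\begin{lemma}\label{lem:W}
For all strings $x,u,y$,
\[
\text{\rm(a)}\quad \E\,W(x,\tilde U)=\ind{x\preceq u},
\qquad\qquad
\text{\rm(b)}\quad |W(x,y)|\le\lambda^{|x|}.
\]
\end{lemma}

\begin{IEEEproof}
Each claim holds by definition when one of its two strings is empty. We prove (a)
by induction on $|u|$ and (b) by induction on $|y|$, in both cases for all $x$ at
once.

(a) Independently of $\tilde U$, the first bit of $bu$ is deleted with probability
$p$, leaving the trace $\tilde U$, and kept with probability $q$, leaving
$b\tilde U$. By~\eqref{eq:W}, the mean of $W(ax,\cdot)$ on a trace of $bu$ is
therefore
\[
\E\bigl[p\,W(ax,\tilde U)+q\,W(ax,b\tilde U)\bigr]
=\ind{a=b}\,\E\,W(x,\tilde U)=\ind{ax\preceq bu}.
\]

(b) By~\eqref{eq:W} and the identity $\lambda^{-1}+p=q$,
\[
q\,|W(ax,by)|\le\lambda^{|x|}+p\lambda^{|x|+1}=q\lambda^{|x|+1}.
\]
\end{IEEEproof}

To estimate $K_{s,x}[i]$, we compare the $i$th bit of the trace with the first bit
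of $x$, and apply $W$ to what follows. That is, for $x\in\{0,1\}^k$ and $i\ge1$, let
\begin{equation}\label{eq:Z}
Z_{x,i}(y)=\frac1q\,\ind{y[i]=x[1]}\;W\bigl(x[2:],\,y[i+1:]\bigr),
\end{equation}
with $Z_{x,i}(y)=0$ if $|y|<i$.

\begin{lemma}\label{lem:Z}
We have $|Z_{x,i}|\le\lambda^k$ and $\E\,Z_{x,i}(\tilde S)=K_{s,x}[i]$.
\end{lemma}

\begin{IEEEproof}
The bound follows from Lemma~\ref{lem:W}(b) and $1/q\le\lambda$. For the mean, let
$A_j$ be the event that bit $j$ of $s$ is the $i$th bit to survive. These events
partition $\{|\tilde S|\ge i\}$, and $\Pr(A_j)=q\,h(i,j)$. Since $A_j$ depends only
on the fate of the first $j$ bits, given $A_j$ the suffix $\tilde S[i+1:]$ is
distributed as a trace of $s[j+1:]$. Lemma~\ref{lem:W}(a) now gives
\[
\E\,Z_{x,i}(\tilde S)
=\sum_{j=1}^n h(i,j)\,\ind{s[j]=x[1]}\,\ind{x[2:]\preceq s[j+1:]}
=K_{s,x}[i].
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
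Given traces $\tilde S_1,\dots,\tilde S_T$, let
$\hat K_{s,x}[i]=\frac1T\sum_{t=1}^T Z_{x,i}(\tilde S_t)$. Hoeffding's
inequality~\cite{Hoeffding} says that the average of $T$ independent random
variables in $[-B,B]$ differs from its mean by $\ep$ or more with probability at
most $2\exp(-T\ep^2/(2B^2))$. By Lemma~\ref{lem:Z} it applies with $B=\lambda^k$,
which proves the first part. A union bound over the at most $2^kn$ entries proves
the second.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:MS}]
Substituting $H(1-r)=-r\log r-(1-r)\log(1-r)$ gives $\alpha_c(p)=1-c\log(1-r)$.
Since $n^{c\log t}=t^k$ for $t>0$, and $q(1-r)=1/\lambda$,
\[
f_c(n)=\frac{n\bigl(1+2n(1-r)^{-k}\bigr)^2}{2q^{2k}}\ge n^3\cdot2\lambda^{2k}.
\]
Moreover $2n^{1+c\log2}=2^{k+1}n$, and $\log t\ge\ln t$ for $t\ge1$. So both trace
counts meet the requirements of Theorem~\ref{thm:main}, even after division by
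$n^3$.
\end{IEEEproof}

The recursion is also an algorithm. For a trace $y$, the values of $W$ on all
pairs consisting of a suffix of $x$ and a suffix of $y$ form a table of size
$O(nk)$, and~\eqref{eq:W} fills each cell in constant time. The whole vector
$\hat K_{s,x}$ thus costs $O(Tnk)$ arithmetic operations.

\section{The Same Recursion for the $k$-subword Deck}\label{sec:deck}

Let $G_x(y)=\sum_{i=1}^{|y|}Z_{x,i}(y)$. Since $\sum_ih(i,j)=1$,
Lemma~\ref{lem:Z} gives $\E\,G_x(\tilde S)=N_{s,x}$. To obtain a bound that is
linear in $n$, we follow~\cite{MS} in applying McDiarmid's inequality to the
individual deletions. Their influence is controlled by one more induction.

\begin{lemma}\label{lem:insert}
Inserting one bit into $y$ changes $G_x(y)$ by at most $9k\lambda^{k+1}$.
\end{lemma}

\begin{IEEEproof}
Put $\rho=1-1/(2k\lambda)$ and $\mu=1/(q\rho-p)=\lambda/(1-q/(2k))$. Then
$\mu\ge\lambda$, and $\mu^k\le2\lambda^k$ by Bernoulli's inequality. We claim that
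for all strings $z,u,v,v'$,
\begin{equation}\label{eq:decay}
|W(z,uv)-W(z,uv')|\le2\mu^{|z|}\rho^{|u|}.
\end{equation}
This is trivial if $z$ is empty, and follows from Lemma~\ref{lem:W}(b) if $u$ is
empty. Otherwise, by~\eqref{eq:W} and induction on $|u|$, the left side is at most
$2\mu^{|z|}\rho^{|u|-1}(\mu^{-1}+p)/q$, which equals the right side.

Now compare $G_x(uv)$ with $G_x(ubv)$. The terms that start inside $v$ agree, and
the term that starts at the inserted bit has absolute value at most $\lambda^k$.
By~\eqref{eq:decay} and $1/q\le\mu$, the two terms that start at a position
$i\le|u|$ differ by at most $2\mu^k\rho^{|u|-i}$. The total change is at most
$\lambda^k+2\mu^k/(1-\rho)\le9k\lambda^{k+1}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:deck}]
McDiarmid's inequality~\cite{McDiarmid} concerns a function of $m$ independent
variables that changes by at most $d$ when any one of them is changed. Such a
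function differs from its mean by $\eta$ or more with probability at most
$2\exp(-2\eta^2/(md^2))$. The average $\hat N_x=\frac1T\sum_tG_x(\tilde S_t)$ is a
function of $m=nT$ deletion indicators, and Lemma~\ref{lem:insert} allows
$d=9k\lambda^{k+1}/T$. Hence
\[
\Pr\bigl(|\hat N_x-N_{s,x}|\ge\tfrac12\bigr)
\le2\exp\left(-\frac{T}{162\,nk^2\lambda^{2k+2}}\right)\le2^{-k}\delta.
\]
Round each $\hat N_x$ to the nearest integer and take a union bound over $x$.
\end{IEEEproof}

For fixed $p$ and $k=c\log n$, this is $\tilde O(n^{1+2c\log\lambda})$ traces.
Expanding $H(1-r)$ as before shows that this is the exponent of
\cite[Theorem 2]{MS}, namely
\[
1+c\left(\frac{qH(1-r)+p\log r}{1/2-p}-2\log q\right)=1+2c\log\lambda .
\]

\section{Appendix}

\subsection{Relation to the earlier estimators}

This comparison is not used in any proof. For $|x|=k\ge1$ and $r=p/q$,
\begin{equation}\label{eq:closed}
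W(x,y)=q^{-k}\sum_{1\le j_1<\dots<j_k\le|y|}(-r)^{j_k-k}\,
\ind{y[j_1]\cdots y[j_k]=x}.
\end{equation}
Indeed, the right side vanishes for $y=\varnothing$, and separating the terms with
$j_1=1$ from those with $j_1>1$ shows that it satisfies~\eqref{eq:W}.

For $k\ge2$, substitute~\eqref{eq:closed} into~\eqref{eq:Z} and group the terms by
the substring of the trace that runs from position $i$ to the last selected
position. A substring of length $\ell$ receives weight $q^{-k}(-r)^{\ell-k}$ times
the number of embeddings of $x$ in it that use both of its ends. Averaged over the
traces, this is the estimator of~\cite{MS}.

Next, let $g_1,\dots,g_k$ be independent with $\Pr(g_m=g)=(1-r)r^g$ for $g\ge0$, and
put $j_m=m+g_1+\dots+g_m$. Since $\lambda(1-r)=1/q$, the right side
of~\eqref{eq:closed} is the expectation of
$\lambda^k(-1)^{g_1+\dots+g_k}\ind{y[j_1]\cdots y[j_k]=x}$, where the indicator is
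zero if $j_k>|y|$. This is the randomized prefix test of \cite[Algorithm 1]{Rub}
without its truncation step.

\end{document}
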